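\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\inv}{inv}
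\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The Hasse Principle for Conic Bundles over Almost All Even Degree Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\PP^1_k$ be a conic bundle over a number field, with any number of singular fibers. We prove, without Schinzel's hypothesis, that $X$ satisfies the Hasse principle over $100\%$ of the quadratic and quartic extensions of $k$, with a power saving in the number of exceptions. If $X(\A_k)\neq\emptyset$, the same holds in every even degree, and this assumption cannot be dropped in any even degree $n\geq 6$. Extensions are ordered by the height of a defining polynomial, and quadratic extensions also by discriminant. For four singular fibers we weaken the hypotheses of a theorem of Roven and Wang; in particular, the Hasse principle then holds over every extension of degree divisible by $4$.
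\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $X\to\PP^1_k$ be a conic bundle with $r$ geometric singular fibers. The Hasse principle is classical for $r\leq 3$ and can fail for $r=4$ \cite{Isk71}. For $r\leq 5$ every failure comes from the Brauer--Manin obstruction \cite{CTC79, CTSSD87, Sal88}. For larger $r$ this is known under Schinzel's hypothesis \cite[Theorem 4.2]{CTSD94}. The unconditional results concern special configurations of singular fibers, as in \cite{SD99, BMS14}, or a random surface over the fixed field $\Q$, as in \cite{SS23, FS26}.

Here we fix the surface and vary the field. We say that $X$ \emph{fails the Hasse principle over $L$} if $X(\A_L)\neq\emptyset$ and $X(L)=\emptyset$. Roven and Wang \cite[Theorem 1.1]{RW25} proved that this never happens for $L/k$ of even degree when $r=4$ and either $X(\A_k)\neq\emptyset$ or $\Br(X)/\Br_0(X)\neq 0$. For general $r$ they proved, assuming Schinzel's hypothesis, that it happens for only finitely many quadratic extensions \cite[Theorem 1.2]{RW25}. When $X(\A_k)\neq\emptyset$, the Brauer--Manin obstruction is also known to vanish over every even degree extension linearly disjoint from a certain fixed field (see \cite{CV23} and \cite[\S4]{Vir23}), and over the extensions studied by Biswas, C-Ramachandran and Samanta \cite{BRS26}. To obtain rational points from these results for general $r$, one again needs Schinzel's hypothesis.

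We remove Schinzel's hypothesis, for every $r$ and in every even degree, at the cost of a sparse set of extensions. Let $\OO$ be the ring of integers of $k$ and put $m=[k:\Q]$. Let $\calP_n(H)$ be the set of polynomials $f\in\OO[T]$ of degree $n$, irreducible over $k$, whose coefficients have absolute value at most $H$ in every complex embedding. For such $f$, put $L_f=k[T]/(f)$.

\begin{Theorem}\label{thm: even}
Let $X\to\PP^1_k$ be a conic bundle with $r\geq 4$ geometric singular fibers and let $n$ be even. If $n\geq 6$, assume that $X(\A_k)\neq\emptyset$. Then, for every $\ve>0$,
$$\frac{\#\{f\in\calP_n(H) : X \text{ fails the Hasse principle over } L_f\}}{\#\calP_n(H)}\ll H^{-m/r+\ve}.$$
\end{Theorem}

For quadratic extensions we can count by discriminant and save more. Recall that the number of quadratic extensions of $k$ whose relative discriminant has norm at most $D$ is asymptotic to a positive multiple of $D$.

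\begin{Theorem}\label{thm: quadratic}
Let $X\to\PP^1_k$ be any conic bundle with $r\geq4$ geometric singular fibers. Let $E(D)$ be the number of quadratic extensions of $k$, with relative discriminant of norm at most $D$, over which $X$ fails the Hasse principle. Then, for every $\ve>0$,
$$E(D)\ll D^{\frac{r}{r+2}+\ve}.$$
If $\frac12\leq\sigma<1$ and no Hecke $L$-function of a finite order character of $k$ has a zero with $\re s>\sigma$, then $E(D)\ll D^{\sigma+\ve}$.
\end{Theorem}

The second exponent does not depend on $X$. Its hypothesis has been announced in recent preprints: for $k=\Q$ with $\sigma=7/8$ in \cite{OAI26} and with $\sigma=1/2$ in \cite{RH26}, and for general $k$ with some $\sigma<1$ in \cite{Liu26}. None of our proofs uses these preprints. We do not prove that $E(D)$ is bounded, as Schinzel's hypothesis predicts. Exceptional quadratic fields do exist, by \cite[Theorem 1.3]{RW25} and \cite[Theorem 1.4]{BRS26}.

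Both theorems are proved by finding an $L$-point on a fiber that is already defined over $k$. The fibration method asks for prime values because reciprocity can control just one unknown place for each singular fiber. Over an extension of even degree, however, any number of unknown places are harmless if they are inert. So almost primes suffice, and a lower bound sieve gives many fibers with a bounded number of bad places. We then show that for nearly every $L$, one of these fibers has all its unknown places inert. This step uses high moments, in the spirit of Linnik's work on the least quadratic nonresidue (see \cite[Chapter 7]{IK04}). A related second moment argument for splitting of primes in families of fields appears in \cite{EPW17}.

The range of degrees in Theorem \ref{thm: even} is the best possible. By Theorem \ref{thm: five}(a) below, Iskovskikh's surface \cite{Isk71} fails the Hasse principle over every extension of odd degree. The following example shows that the local assumption is needed in every even degree in which we make it.

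\begin{Theorem}\label{thm: example}
Let $X/\Q$ be the conic bundle with affine equation
$$y^2+z^2=3(t^3-t-1)(t^3-3)(t^4-3).$$
For every even $n\geq 6$, the surface $X$ fails the Hasse principle over $L_f$ for a positive proportion of $f\in\calP_n(H)$ as $H\to\infty$.
\end{Theorem}

Finally, we return to four singular fibers, where one can treat each extension individually.

\begin{Theorem}\label{thm: four}
Let $X\to\PP^1_k$ be a conic bundle with four geometric singular fibers and let $L/k$ have even degree. Each of the following conditions implies that $X$ satisfies the Hasse principle over $L$:
\begin{enumerate}[label=$(\roman*)$]
\item the four singular fibers are not all conjugate over $k$;
\item the number of places $v$ with $X(k_v)=\emptyset$ is even;
\item $[L:k]$ is divisible by $4$.
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 1.1]{RW25}, since $\Br(X)/\Br_0(X)\neq0$ implies $(i)$ and $X(\A_k)\neq\emptyset$ implies $(ii)$. A parity condition akin to $(ii)$ was found for certain Ch\^atelet surfaces in \cite[Theorem 4.1]{RW25}. Our proof also sharpens the known criteria for the vanishing of the Brauer--Manin obstruction when $r$ is arbitrary (see Corollary \ref{cor: vanishing}).

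\section{Preliminaries}

\subsection{Notation}

A conic bundle is a smooth, projective, geometrically integral surface $X/k$ with a morphism $\pi\colon X\to\PP^1_k$ whose geometric fibers are smooth conics or pairs of distinct lines meeting in a point. We write $\Sigma$ for the finite set of closed points with singular fiber, $U=\PP^1_k\setminus\Sigma$, and $\kk(P)$ for the residue field of a closed point $P$. Ideals are nonzero ideals of $\OO$, and $\N$ is the absolute norm. An ideal is \emph{squarefull} if no prime divides it exactly once. Implied constants may depend on $k$, $X$, $n$ and $\ve$, and $\ve>0$ may change from line to line.

Let $\Delta$ be the finite set of places $v$ of $k$ with $X(k_v)=\emptyset$. For $v\notin\Delta$, the implicit function theorem shows that
$$V_v=\{t\in U(k_v): X_t(k_v)\neq\emptyset\}$$
is open and nonempty. A place $v$ is \emph{even in $L$} if $[L_w:k_v]$ is even for every $w\mid v$. We call a finite extension $L/k$ \emph{admissible} if every place of $\Delta$ is even in $L$.

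\begin{Lemma}\label{lem: even}
If $v$ is even in $L$, then every smooth conic over $k_v$ has an $L_w$-point for every $w\mid v$. Consequently, if $t\in U(k)$ and all places $v$ with $X_t(k_v)=\emptyset$ are even in $L$, then $X(L)\neq\emptyset$.
\end{Lemma}

\begin{proof}
Restriction from $k_v$ to $L_w$ multiplies the invariant of a quaternion algebra by $[L_w:k_v]$. This gives the first claim. The second follows from the Hasse--Minkowski theorem over $L$.
\end{proof}

\subsection{The Brauer group and local points}

Let $A\in\Br(U)[2]$ be the class of the family of smooth fibers. For a point $t$ of $U$ over any extension of $k$, the conic $X_t$ has a rational point if and only if $A(t)=0$. For $P\in\Sigma$, the residue $\alpha_P=\partial_P A\in H^1(\kk(P),\Z/2\Z)$ is the character by which the Galois group permutes the two components of $X_P$. We use the following standard description; see \cite[\S11.3.1]{CTS21}.

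\begin{Lemma}\label{lem: brauer}
Let $L/k$ be finite. Every element of $\Br(X_L)$ is the pullback of a class $b\in\Br(U_L)$ whose residue at each closed point $Q$ of $\PP^1_L$ above $P\in\Sigma$ is either $0$ or $\Res_{\kk(Q)/\kk(P)}\alpha_P$.
\end{Lemma}

Part (a) of the next theorem is due to Colliot-Th\'el\`ene and Coray \cite[Corollaire 4]{CTC79}. Part (b) follows from (a) and Salberger's theorem on zero-cycles \cite{Sal88}, \cite[Theorem 5.1]{CTSD94}.

\begin{Theorem}\label{thm: five}
Let $Y$ be a conic bundle with at most five geometric singular fibers over a field $K$ of characteristic zero.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y$ has a point over an odd degree extension of $K$, then $Y(K)\neq\emptyset$.
\item If $K$ is a number field and $Y(\A_K)^{\Br}\neq\emptyset$, then $Y(K)\neq\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{lem: admissible}
Suppose that $X(\A_L)\neq\emptyset$. If $X(\A_k)\neq\emptyset$, or $[L:k]\in\{2,4\}$, or $r\leq5$, then $L$ is admissible.
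\end{Lemma}

\begin{proof}
In the first case $\Delta$ is empty. In the other cases, suppose that $v\in\Delta$ is not even in $L$. A partition of $2$ or $4$ with an odd part has a part equal to $1$. So if $[L:k]\in\{2,4\}$, then $L_w=k_v$ for some $w$, contradicting $X(k_v)=\emptyset$. If $r\leq5$, Theorem \ref{thm: five}(a) over $k_v$ gives the same contradiction.
\end{proof}

\subsection{Fibers with few bad places}

In this subsection we assume $r\geq4$. We fix a $\Z$-basis of $\OO$ and use it to identify $k\otimes_\Q\R$ with $\R^m$.

\begin{Lemma}\label{lem: lattice}
Let $d\in\{1,2\}$ and let $\Lambda\subseteq\OO^d$ be an $\OO$-submodule containing $d$ vectors of length $O(B)$ that are linearly independent over $k$. Then $\Lambda$ contains $O(B^{md}/[\OO^d:\Lambda])$ vectors of length $O(B)$.
\end{Lemma}

\begin{proof}
Multiplying the given vectors by the basis of $\OO$ gives $md$ vectors of $\Lambda$ of length $O(B)$ that are independent over $\R$. Hence $\Lambda$ has a fundamental domain in a ball of radius $O(B)$ about the origin. Its translates by the vectors being counted are disjoint and lie in a ball of radius $O(B)$. Now compare volumes.
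\end{proof}

\begin{Lemma}\label{lem: sieve}
There are positive constants $\eta$, $C$, $h$, depending only on $X/k$, with the following property. For every sufficiently large real number $M$, there exist a nonempty finite set $\calT\subset U(k)$ and squarefree ideals $\fr_t$, for $t\in\calT$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_t(k_v)\neq\emptyset$ for every place $v\notin\Delta$ that does not divide $\fr_t$;
\item $\N\fr_t\leq CM^{r/2}$, and $\fr_t$ has at most $h$ prime factors, each of norm at least $M^\eta$;
\item for every ideal $\fq$,
$$\lambda(\fq):=\frac{\#\{t\in\calT:\fq\mid\fr_t\}}{\#\calT}\ll\frac{M^\ve}{\min(\N\fq,M)}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: the small places.} Let $F\in\OO[x,y]$ be a binary form of degree $r$ with zero locus $\Sigma$. Let $S$ consist of the archimedean places and the places above the rational primes $p\leq p_0$. We take $p_0\geq 2rm$ so large that $\Delta\subseteq S$, that $F$ is nonzero modulo every $\fp\notin S$, and that $\pi^{-1}(U)\to U$ extends to a smooth family of conics over $\{F\neq0\}\subset\PP^1_{\OO_S}$. A smooth conic over a finite field has a point. So Hensel's lemma gives, for $x,y\in\OO$,
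\begin{equation}\label{eq: good}
\fp\notin S \text{ and } \fp\nmid F(x,y)\quad\Longrightarrow\quad X_{(x:y)}(k_\fp)\neq\emptyset.
\end{equation}

By weak approximation, there are nonzero $x_0,y_0\in\OO$ with $(x_0:y_0)\in V_v$ for all $v\in S\setminus\Delta$. Fix a small closed cube $\calC\subset\R^{2m}$ centered at $(x_0,y_0)$ and a high power $W$ of $\prod_{p\leq p_0}p$. Put $B=M^{1/(2m)}$ and
$$\calB=\{(x,y)\in\OO^2\cap B\calC : (x,y)\equiv(x_0,y_0)\bmod W\}.$$
We may choose $\calC$ and $W$, independently of $M$, so that every $(x,y)\in\calB$ has the following three properties: $(x:y)\in V_v$ for all $v\in S\setminus\Delta$; all conjugates of $x$ and $y$ have absolute value $\asymp B$; and $\ord_\fp y=\ord_\fp y_0$ for all finite $\fp\in S$.

\emph{Step 2: the sieve.} Put $G(x,y)=\N_{k/\Q}F(x,y)$, an integral polynomial in $2m$ variables. For a squarefree positive integer $e$ prime to $W$, let $\rho(e)$ be the proportion of classes in $(\OO/e\OO)^2$ on which $G\equiv 0\bmod e$. The function $\rho$ is multiplicative. For $\fp\notin S$, the zeros of $F$ in $(\OO/\fp)^2$ are covered by at most $r$ lines through the origin. Thus, for $p>p_0$,
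$$\rho(p)\leq\sum_{\fp\mid p}\frac{r}{\N\fp}\leq\frac{rm}{p}\leq\frac12.$$
Put $c=\vol(\calC)W^{-2m}$. For $e\leq B$, each class modulo $eW$ has $cMe^{-2m}+O((B/e)^{2m-1})$ points in $B\calC$. Therefore
$$\#\{(x,y)\in\calB: e\mid G(x,y)\}=\rho(e)cM+\xi_e,\qquad \xi_e\ll eM/B.$$
This is a sieve problem of dimension at most $rm$. The fundamental lemma of sieve theory \cite[Lemma 6.3]{IK04} provides a constant $u$, depending only on $rm$, such that the number of $(x,y)\in\calB$ for which $G(x,y)$ has no prime factor $p$ with $p_0<p<z$ is at least
$$\frac{cM}{2}\prod_{p_0<p<z}(1-\rho(p))-\sum_{e<z^u}|\xi_e|.$$
Here $e$ runs over squarefree integers prime to $W$. Choose $z=M^\eta$ with $z^u=B^{1/4}$. The sum of the remainders is then $O(MB^{-1/2})$, so $\gg M(\log M)^{-rm}$ pairs survive the sieve. For these pairs $F(x,y)\neq0$, and each prime $\fp\notin S$ dividing $F(x,y)$ has norm at least $z$.

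\emph{Step 3: from pairs to points.} Discard the surviving pairs for which some $\fp\notin S$ divides both $x$ and $y$. Such a prime divides $F(x,y)$, so $\N\fp\geq z$. Since $x,y\neq0$, Lemma \ref{lem: lattice} with $d=1$ shows that the number of discarded pairs is
$$\ll\sum_{\N\fp\geq z}(B^m/\N\fp)^2\ll M/z.$$
Suppose that two remaining pairs differ by a scalar in $k^\times$. This scalar is a unit outside $S$ by coprimality, and a unit at the finite places of $S$ because the valuation of $y$ is fixed there. All its conjugates are bounded, so it has $O(1)$ possible values. Hence the set $\calT$ of points $(x:y)$ defined by the remaining pairs satisfies
\begin{equation}\label{eq: size}
\#\calT\gg M(\log M)^{-rm}.
\end{equation}
For each $t\in\calT$ choose one remaining pair $(x,y)$ representing it, and let $\fr_t$ be the product of the primes $\fp\notin S$ dividing $F(x,y)$.

Property (a) follows from \eqref{eq: good} and the choice of $\calB$. We have $\N\fr_t\leq|G(x,y)|\ll B^{rm}=M^{r/2}$, and every prime factor of $\fr_t$ has norm at least $M^\eta$. This gives (b).

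For (c), we may assume that $\fq$ is a product of at most $h$ distinct primes outside $S$. The pairs with $\fq\mid F(x,y)$ then lie in at most $r^h$ submodules of $\OO^2$ of index $\N\fq$. If such a submodule contains the chosen pairs of two different points of $\calT$, then it contains $O(M/\N\fq)$ chosen pairs by Lemma \ref{lem: lattice}. So $\fq\mid\fr_t$ for $O(1+M/\N\fq)$ points $t$, and (c) follows from \eqref{eq: size}.
\end{proof}

\begin{Corollary}\label{cor: disjoint}
There is an infinite sequence of pairwise coprime ideals $\fr_1,\fr_2,\dots$, each with at most $h$ prime factors, with the following property. If $L/k$ is admissible and, for some $i$, all primes dividing $\fr_i$ are even in $L$, then $X(L)\neq\emptyset$.
\end{Corollary}

\begin{proof}
Choose large numbers $M_i$ with $M_{i+1}^\eta>CM_i^{r/2}$. For each $i$ take one ideal $\fr_t$ from Lemma \ref{lem: sieve} with $M=M_i$, and apply Lemma \ref{lem: even}.
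\end{proof}

\section{Proofs of main theorems}

Corollary \ref{cor: disjoint} is enough for statements of density zero. To save a power we use all of $\calT$ at once, through the polynomial constructed in the next lemma. Take a variable $Y_\fp$ for each prime $\fp$, and write $Y_\fn=\prod_\fp Y_\fp^{\ord_\fp\fn}$ for an ideal $\fn$.

\begin{Lemma}\label{lem: detector}
Assume $r\geq4$. For every sufficiently large $M$ there is a polynomial $\Theta=\sum_\fn\theta(\fn)Y_\fn$ with nonnegative coefficients such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\theta(\fn)\neq0$, then $\N\fn\ll M^r$, and $\fn$ has $O(1)$ prime factors counted with multiplicity, each of norm at least $M^\eta$;
\item $\sum_\fn\theta(\fn)\ll M^\ve$, and $\sum_{\fn\text{ squarefull}}\theta(\fn)\ll M^{-1+\ve}$;
\item $\Theta\geq0$ for all real values of the variables;
\item if $L$ is admissible and $X(L)=\emptyset$, then $\Theta\geq1$ for all real values of the variables such that $Y_\fp=-1$ whenever $\N\fp\geq M^\eta$ and $\fp$ is not even in $L$.
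\end{enumerate}
\end{Lemma}

\begin{proof}
We use the notation of Lemma \ref{lem: sieve}. Let $R$ run over the numbers $2^iM^\eta\leq CM^{r/2}$ with $i\geq 0$, and let $J\ll\log M$ be the number of these. Let $j_R$ be the least positive integer with $R^{j_R}\geq M$, so that $j_R\leq1+1/\eta$. Define
$$Z_R=\sum_{R\leq\N\fq<2R}\lambda(\fq)Y_\fq,\qquad\Theta=\sum_R(JZ_R)^{2j_R}.$$
Property (c) is clear. For (d), expanding the product gives
$$\frac1{\#\calT}\sum_{t\in\calT}\prod_{\fp\mid\fr_t}(1+Y_\fp)=1+\sum_RZ_R.$$
If $L$ is admissible and $X(L)=\emptyset$, then every $\fr_t$ has a prime factor that is not even in $L$, by Lemmas \ref{lem: even} and \ref{lem: sieve}(a). So the left side vanishes. Hence $|Z_R|\geq1/J$ for some $R$, and $\Theta\geq1$.

For (a) and (b), fix $R$ and write $j=j_R$. The expansion of $Z_R^{2j}$ consists of the terms $\lambda(\fq_1)\cdots\lambda(\fq_{2j})Y_\fn$ with $\fn=\fq_1\cdots\fq_{2j}$. Each such $\fn$ has at most $2jh$ prime factors and has norm less than $(2R)^{2j}$. If $j=1$, this bound is $O(M^r)$. If $j\geq2$, then $R\leq R^{j-1}<M$, so $R^{2j}<M^4\leq M^r$. This proves (a).

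Every $\fr_t$ has at most $2^h$ divisors, so $\sum_\fq\lambda(\fq)\leq2^h$. This gives the first bound in (b). For the second, suppose first that $j=1$, so that $R\geq M$. A product of two squarefree ideals is squarefull only if they are equal. By Lemma \ref{lem: sieve}(c), the squarefull terms of $Z_R^2$ therefore have total coefficient
$$\sum_{R\leq\N\fq<2R}\lambda(\fq)^2\ll M^{-1+\ve}\sum_\fq\lambda(\fq)\ll M^{-1+\ve}.$$
Now suppose that $j\geq2$. Then $R<M$, so each $\lambda(\fq_i)$ is $O(M^\ve/R)$. A squarefull ideal can be written as $\fa^2\fb^3$, so there are $O(R^j)$ of them with norm less than $(2R)^{2j}$. Each one that occurs has $O(1)$ prime factors, and hence $O(1)$ factorizations as $\fq_1\cdots\fq_{2j}$. The squarefull terms of $Z_R^{2j}$ thus have total coefficient $O(M^\ve R^{-j})=O(M^{-1+\ve})$. Multiplying by $J^{2j}$ and summing over $R$ completes the proof.
\end{proof}

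\begin{Theorem}\label{thm: admissible}
Assume $r\geq4$ and let $n$ be even. The number of $f\in\calP_n(H)$ such that $L_f$ is admissible and $X(L_f)=\emptyset$ is $O(H^{m(n+1)-m/r+\ve})$.
\end{Theorem}

\begin{proof}
Identify polynomials of degree at most $n$ with vectors in $\OO^{n+1}$. Let $c_\fp$ be the proportion of elements of $(\OO/\fp)^{n+1}$ that are irreducible of degree exactly $n$. Then $c_\fp>0$, and $c_\fp\to1/n$ as $\N\fp\to\infty$. For $f\in\OO^{n+1}$, put
$$Y_\fp(f)=\begin{cases}c_\fp^{-1}-1&\text{if $f\bmod\fp$ is irreducible of degree $n$,}\\-1&\text{otherwise.}\end{cases}$$
These functions are uniformly bounded, and $Y_\fp$ has mean zero modulo $\fp$. By the Chinese remainder theorem, the mean $\mu(\fn)$ of $Y_\fn(f)$ over the classes $f$ modulo $\fn$ vanishes unless $\fn$ is squarefull. By Lemma \ref{lem: detector}(a), we have $\mu(\fn)=O(1)$ whenever $\theta(\fn)\neq0$.

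If $f\in\calP_n(H)$ and $Y_\fp(f)\neq-1$, then $\fp$ is inert in $L_f$, and hence even in $L_f$. By Lemma \ref{lem: detector}(d), the value $\Theta(f)$ of $\Theta$ at $(Y_\fp(f))_\fp$ is therefore at least $1$ for every $f$ that we wish to count.

Fix a nonnegative Schwartz function $\Phi$ on $(k\otimes_\Q\R)^{n+1}$ that has compactly supported Fourier transform and satisfies $\Phi\geq1$ wherever all coordinates have absolute value at most $1$ in every embedding. For instance, one can take $\Phi=|\widehat\phi|^2$ for a suitable bump function $\phi$. By Lemma \ref{lem: detector}(c), our count is at most
\begin{equation}\label{eq: smoothed}
\sum_{f\in\OO^{n+1}}\Phi(f/H)\Theta(f)=\sum_\fn\theta(\fn)\sum_{f\in\OO^{n+1}}\Phi(f/H)Y_\fn(f).
\end{equation}

The dual of $\fn$ under the trace form is $\fn^{-1}$ times the inverse different. Its nonzero elements have norm $\gg\N\fn^{-1}$, and hence length $\gg\N\fn^{-1/m}$. So there is a constant $c_0>0$ such that, if $\N\fn\leq c_0H^m$, only the zero frequency contributes when we apply Poisson summation to a residue class modulo $\fn$. For such $\fn$, the inner sum on the right of \eqref{eq: smoothed} is exactly $c_\Phi H^{m(n+1)}\mu(\fn)$, where $c_\Phi$ does not depend on $\fn$ or $H$.

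Take $M=c_1H^{m/r}$ for a small constant $c_1>0$. By Lemma \ref{lem: detector}(a), all $\fn$ with $\theta(\fn)\neq0$ then satisfy $\N\fn\leq c_0H^m$. Thus \eqref{eq: smoothed} is
$$\ll H^{m(n+1)}\sum_{\fn\text{ squarefull}}\theta(\fn)\ll H^{m(n+1)}M^{-1+\ve},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: even}]
Reducible polynomials have density zero, so $\#\calP_n(H)\asymp H^{m(n+1)}$. If $X$ fails the Hasse principle over $L_f$, then $L_f$ is admissible by Lemma \ref{lem: admissible}. Now apply Theorem \ref{thm: admissible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quadratic}]
Fix integral representatives for the ideal classes of $k$. Every quadratic extension can be written as $L=k(\sqrt a)$ with $a\OO=\fa\fb^2$, where $\fa$ is squarefree and $\fb$ is one of the representatives. The primes dividing $\fa$ ramify in $L$. Hence $|\N_{k/\Q}a|\ll D$ if $L$ is counted by $E(D)$.

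For nonzero $a\in\OO$ and $\fp\nmid2$, put $Y_\fp(a)=-\left(\frac a\fp\right)$, using the quadratic residue symbol. Let $M$ be so large that no prime of norm at least $M^\eta$ divides $2$ or one of the representatives. If such a prime is not even in $L=k(\sqrt a)$, with $a$ as above, then it splits and $Y_\fp(a)=-1$. Every $L$ counted by $E(D)$ is admissible by Lemma \ref{lem: admissible}. Parts (c) and (d) of Lemma \ref{lem: detector} therefore give
$$E(D)\ll\sum_\fn\theta(\fn)|K(\fn)|,\qquad K(\fn)=\sum_{a\in(\OO\setminus\{0\})/\OO^{\times2}}\left(\frac a\fn\right)e^{-|\N_{k/\Q}a|/D}.$$
Trivially $K(\fn)\ll D$. Since squares are squarefull, Lemma \ref{lem: detector}(b) yields
\begin{equation}\label{eq: E}
E(D)\ll M^\ve\Bigl(\frac DM+\max_\fn|K(\fn)|\Bigr),
\end{equation}
where the maximum is over nonsquare ideals $\fn$ with $\theta(\fn)\neq0$.

For such $\fn$, the symbol $\chi=\left(\frac\cdot\fn\right)$ is a nontrivial character of $(\OO/\fn)^\times$. If $\chi$ is nontrivial on $\OO^\times$, then multiplying $a$ by a suitable unit shows that $K(\fn)=0$. Otherwise $\chi$ is a character of $(\OO/\fn)^\times/\OO^\times$, which is the kernel of the map from the ray class group modulo $\fn$ to $\Cl(k)$. Let $\psi$ run over the $\#\Cl(k)$ extensions of $\chi$ to the ray class group. By orthogonality and Mellin inversion,
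$$K(\fn)=\frac{[\OO^\times:\OO^{\times2}]}{\#\Cl(k)}\sum_\psi\frac1{2\pi i}\int_{\re s=2}L(s,\psi)\Gamma(s)D^s\,ds.$$
Each $\psi$ is nontrivial, so $L(s,\psi)$ is entire. It differs from the primitive $L$-function by $O(1)$ Euler factors, which are bounded and nonzero for $\re s>0$. The convexity bound \cite[\S5.2]{IK04} therefore gives
\begin{equation}\label{eq: convexity}
L(s,\psi)\ll\bigl(\N\fn\,(2+|s|)^m\bigr)^{1/2+\ve}\qquad(\re s>0).
\end{equation}
Moving the line of integration to $\re s=\ve$ and using $\N\fn\ll M^r$, we get $K(\fn)\ll D^\ve M^{r/2+\ve}$. The first assertion follows from \eqref{eq: E} with $M=D^{2/(r+2)}$.

Now assume that there are no zeros with $\re s>\sigma$. We use Littlewood's classical argument. The function $\log L(s,\psi)$ is holomorphic for $\re s>\sigma$ and bounded for $\re s\geq3/2$. Fix $\tau\in\R$ and put $\ell=\log(\N\fn\,(2+|\tau|))$. On the disc $|s-2-i\tau|<2-\sigma$, the real part of $\log L(s,\psi)$ is at most $O(\ell)$ by \eqref{eq: convexity}. By the Borel--Carath\'eodory theorem, $\log L(s,\psi)\ll\ell$ on the concentric disc of radius $2-\sigma-\ve/2$. The three circles theorem, with inner radius $1/2$, then gives $\log L(\sigma+\ve+i\tau,\psi)\ll\ell^{1-\delta}$ for some $\delta>0$ depending only on $\sigma$ and $\ve$. Hence
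$$L(\sigma+\ve+i\tau,\psi)\ll(\N\fn\,(2+|\tau|))^\ve.$$
Moving the line of integration to $\re s=\sigma+\ve$ gives $K(\fn)\ll D^{\sigma+\ve}M^\ve$. The second assertion follows from \eqref{eq: E} with $M=D$.
\end{proof}

One can also order quartic fields by discriminant.

\begin{Corollary}\label{cor: quartic}
Let $X\to\PP^1_k$ be any conic bundle. Order the quartic extensions of $k$ with Galois closure of group $S_4$ by the norm of the relative discriminant. Then $X$ satisfies the Hasse principle over $100\%$ of them.
\end{Corollary}

\begin{proof}
We may assume $r\geq4$. By \cite[Theorem 2]{BSW15}, splitting conditions at finitely many distinct primes are independent in this family, and the density of the fields in which $\fp$ is inert tends to $1/4$ as $\N\fp\to\infty$. Take the ideals $\fr_i$ of Corollary \ref{cor: disjoint}. After dropping finitely many of them, this density is at least $1/5$ for all their prime factors. If $X$ fails the Hasse principle over $L$, then $L$ is admissible, so every $\fr_i$ has a prime factor that is not inert in $L$. These fields thus have upper density at most $(1-5^{-h})^I$ for every $I\geq1$.
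\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: example}]
Put $g_1=t^4-3$ and $g_2=3(t^3-t-1)(t^3-3)$. In $\Br\Q(X)$ we have
$$\beta:=(-1,g_1)=(-1,g_2)=(-1,g_1/t^4).$$
At each point of $X$ one of $g_1$, $g_2$, $g_1/t^4$ is a unit, so $\beta\in\Br(X)$. Over a local field, the evaluation of $\beta$ is locally constant and the points with $t\neq\infty$ and $g_1(t)g_2(t)\neq0$ are dense. It thus suffices to evaluate $\beta$ at such points, where $(-1,g_1(t)g_2(t))=0$.

Let $E_1$ be the unramified cubic extension of $\Q_3$, and let $E_2=\Q_3(\sqrt[3]{3})$. Let $S$ consist of $\infty$, $2$, $3$ and the primes dividing the resultant of $g_1$ and $g_2$. Suppose that $L$ is a number field of degree $n$ with
\begin{equation}\label{eq: conditions}
\begin{aligned}
L\otimes\Q_3&\cong E_1\times E_2\times\Q_3(\sqrt{-1})^{(n-6)/2},\\
L\otimes\Q_v&\cong\bigl(\Q_v[T]/(T^2+1)\bigr)^{n/2}\qquad(v\in S\setminus\{3\}).
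\end{aligned}
\end{equation}
We examine each place $w$ of $L$, writing $w$ also for the normalized valuation when $w$ is finite.

If $-1$ is a square in $L_w$, then $X(L_w)\neq\emptyset$ and $\beta$ vanishes on $X(L_w)$. This covers all places above $S$ other than those with completions $E_1$ and $E_2$.

Suppose that $w$ does not lie above $S$. The fiber at infinity is the conic $y^2+z^2=3$, which has an $L_w$-point. If $w(t)<0$, then $g_1(t)/t^4$ is a unit. If $w(t)\geq0$, then $g_1(t)$ or $g_2(t)$ is a unit. As $L_w(\sqrt{-1})/L_w$ is unramified, $\beta$ vanishes on $X(L_w)$.

Over $E_1$ and $E_2$, adjoining $\sqrt{-1}$ gives the unramified quadratic extension. So $(-1,a)=0$ if and only if $w(a)$ is even. In particular, $w(g_1(t)g_2(t))$ is even at the points under consideration. Note also that $t^3-t-1$ is irreducible modulo $3$.

Suppose that $L_w=E_1$. Then $t^3-t-1$ has a root in $L_w$, and the singular point of the fiber above it lies in $X(L_w)$. If $w(t)\geq1$, then $w(g_1(t)g_2(t))=1+2$ is odd, which is impossible. So $w(t)\leq0$ and $w(g_1(t))=4w(t)$. Hence $\beta$ vanishes on $X(L_w)$.

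Suppose that $L_w=E_2$, so that $w(3)=3$ and the residue field has three elements. The singular point of the fiber above $t=\sqrt[3]{3}$ lies in $X(L_w)$. If $w(t)\leq0$, then $w(g_1(t)g_2(t))=3+10w(t)$ is odd, which is impossible. So $w(t)\geq1$ and $w(g_1(t))=3$. Hence $\beta$ has invariant $1/2$ at every point of $X(L_w)$.

It follows that $X(\A_L)\neq\emptyset$ and that the invariants of $\beta$ sum to $1/2$ at every adelic point. By reciprocity, $X(L)=\emptyset$.

Finally, each \'etale algebra in \eqref{eq: conditions} is defined by a separable polynomial of degree $n$ over $\Q_v$. After scaling, its coefficients lie in $\Z_v$ if $v$ is finite and in $(-1,1)$ if $v=\infty$. All nearby polynomials define the same algebra, by Krasner's lemma at the finite places and by continuity of roots at $\infty$. So \eqref{eq: conditions} holds for $L_f$ whenever $f$ lies in a certain congruence class and $f/H$ lies in a certain nonempty open subset of $(-1,1)^{n+1}$. A positive proportion of $f\in\calP_n(H)$ satisfy these conditions.
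\end{proof}

\section{Additional conditions for individual extensions}

We now fix $L$. Roven and Wang, following an idea that they credit to Kanevsky, treat Brauer classes restricted from $k$, and so need restriction to be surjective modulo constants. We treat all classes by corestriction instead. This device is familiar when $X(\A_k)\neq\emptyset$; see \cite{CV23}. We apply it on the base $\PP^1$, where it is available even if $X(\A_k)=\emptyset$.

\begin{Theorem}\label{thm: corestriction}
Let $X\to\PP^1_k$ be any conic bundle and let $L/k$ be admissible. Then $X(\A_L)^{\Br}\neq\emptyset$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[\kk(Q):\kk(P)]$ is even for every $P\in\Sigma$ and every closed point $Q$ of $\PP^1_L$ above $P$;
\item $\Sigma$ consists of one closed point and $\#\Delta$ is even.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose $t_v\in V_v$ for $v\notin\Delta$, and any $t_v\in U(k_v)$ for $v\in\Delta$. Then $\inv_vA(t_v)$ is $1/2$ for $v\in\Delta$ and $0$ otherwise. By admissibility and Lemma \ref{lem: even}, we can choose $x_w\in X_{t_v}(L_w)$ for every $v$ and every $w\mid v$. We show that $(x_w)\in X(\A_L)^{\Br}$.

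Let $\beta\in\Br(X_L)$, write it as the pullback of $b\in\Br(U_L)$ as in Lemma \ref{lem: brauer}, and put $\gamma=\Cor_{L/k}b\in\Br(U)$. Corestriction commutes with base change and preserves local invariants, so
\begin{equation}\label{eq: pairing}
\sum_w\inv_w\beta(x_w)=\sum_v\sum_{w\mid v}\inv_wb(t_v)=\sum_v\inv_v\gamma(t_v).
\end{equation}
Write $\partial_Qb=e_Q\Res_{\kk(Q)/\kk(P)}\alpha_P$ with $e_Q\in\{0,1\}$. Since $\PP^1_L\to\PP^1_k$ is finite \'etale,
$$\partial_P\gamma=\sum_{Q\mid P}\Cor_{\kk(Q)/\kk(P)}\partial_Qb=\Bigl(\sum_{Q\mid P}e_Q[\kk(Q):\kk(P)]\Bigr)\alpha_P.$$

In case (a) all these residues vanish. So $\gamma\in\Br(\PP^1_k)=\Br(k)$, and \eqref{eq: pairing} is zero by reciprocity. In case (b) the only residue of $\gamma$ is $0$ or $\alpha_P$, so either $\gamma$ or $\gamma-A$ lies in $\Br(k)$. By reciprocity, \eqref{eq: pairing} is then $0$ or $\sum_v\inv_vA(t_v)=\#\Delta/2$, and both vanish in $\Q/\Z$.
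\end{proof}

To apply this, write $\deg P=[\kk(P):k]$ and $\deg Q=[\kk(Q):L]$, and note that
\begin{equation}\label{eq: degrees}
[\kk(Q):\kk(P)]=\frac{[L:k]\deg Q}{\deg P}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: four}]
Suppose that $X$ fails the Hasse principle over $L$. Then $L$ is admissible by Lemma \ref{lem: admissible}, and $X(\A_L)^{\Br}=\emptyset$ by Theorem \ref{thm: five}(b). No singular fiber lies above an $L$-rational point, since its singular point would lie in $X(L)$. As $r=4$, it follows that all the degrees $\deg P$ and $\deg Q$ are $2$ or $4$.

By Theorem \ref{thm: corestriction}(a), the integer \eqref{eq: degrees} is odd for some $P$ and $Q$. Since $[L:k]$ is even, this forces $\deg P=4$, $\deg Q=2$ and $[L:k]\equiv2\pmod4$. So $(i)$ and $(iii)$ both fail. Moreover $\Sigma=\{P\}$, so $(ii)$ fails by Theorem \ref{thm: corestriction}(b).
\end{proof}

\begin{Corollary}\label{cor: vanishing}
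Let $X\to\PP^1_k$ be any conic bundle and let $L/k$ have even degree $n$. If $n\geq6$, assume that $X(\A_k)\neq\emptyset$. Suppose that for each $P\in\Sigma$, either $L\otimes_k\kk(P)$ is a field or $\ord_2n>\ord_2\deg P$. Then
$$X(\A_L)^{\Br}\neq\emptyset\Leftrightarrow X(\A_L)\neq\emptyset.$$
\end{Corollary}

\begin{proof}
If $X(\A_L)\neq\emptyset$, then $L$ is admissible by Lemma \ref{lem: admissible}. Either hypothesis on $P$ makes \eqref{eq: degrees} even, so Theorem \ref{thm: corestriction}(a) applies.
\end{proof}

\begin{Remark}
For $n=2$, the only fields excluded by Corollary \ref{cor: vanishing} are the quadratic subfields of the $\kk(P)$. The exceptional set of \cite[Theorem 1.2]{RW25} also contains fields obtained from square roots of norms of residues, and these are therefore not needed.

If $X(\A_k)\neq\emptyset$, the corollary applies to every extension whose degree is divisible by a power of $2$ greater than $r$. For surfaces $y^2-az^2=g(t)$ with $r=\deg g\geq6$ even, \cite[Theorem 1.2]{BRS26} gives this conclusion when $2^{r/2+1}$ divides $[L:k]$ and $L$ and all the $\kk(P)$ are Galois over $k$.
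\end{Remark}

\end{document}
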